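\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bproof}{\noindent{\bf Proof: }}
\newcommand{\eproof}{\hfill $\Box$\medskip}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\e}{\varepsilon}
\newcommand{\frA}{\mathfrak{A}}

\begin{document}

\title{A Short Proof of Stable Rank One\\ for Free Product $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short and elementary proof is given of the theorem of Dykema, Haagerup
and R\o rdam that a reduced free product of unital $C^*$-algebras with
faithful normalized traces has stable rank one if the Avitzour condition
holds. It is shown that each element $a$ of the algebraic free product,
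after multiplication by suitable unitaries, becomes a triangular
$2\times2$ operator matrix whose diagonal entries have norm at most
$\|a\|_2$. No inequality of Haagerup type is needed.
\end{abstract}

\section*{Introduction}

A finite, simple $C^*$-algebra need not have stable rank one \cite{Vi}, so
this property has to be established class by class. For a unital
$C^*$-algebra $A$ it means that every element is a norm limit of elements
of the invertible group $\GL(A)$. It goes back to Rieffel \cite{Rf}, and
among its consequences is cancellation of projections.

Dykema, Haagerup and R\o rdam proved in \cite[Theorem 3.8]{DHR} that a
reduced free product $(\frA,\tau)$ with respect to faithful normalized
traces has stable rank one, provided that one factor contains a unitary $x$
and another contains unitaries $y,z$ such that $x$, $y$, $z$ and $z^*y$ all
have trace zero. This hypothesis is due to Avitzour \cite{Av}. We give here
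a new proof of their theorem in its full generality (Theorem
\ref{thm-main}). It uses only the construction of the reduced free product
and textbook spectral theory.

Most of the work in \cite{DHR} goes into the estimate
\[
\dist(a,\GL(\frA))\le\|a\|_2=\tau(a^*a)^{1/2}. \tag{$*$}
\]
There it is obtained by constructing special orthonormal bases, extending
Haagerup's inequality \cite{Ha} to free products, and finding unitaries
$u,v$ for which the expansions of all the powers $(uav)^n$ can be
controlled. The extensions to other groups in \cite{DH} and \cite{GO} also
rest on estimates of Haagerup type. A more recent route goes through
Robert's selflessness \cite{Rob}. Flores, Klisse, \'O~Cobhthaigh and
Pagliero \cite{FKOP} derive selflessness from the Avitzour condition by
means of a criterion of Ozawa \cite{Oz}, removing a rapid decay assumption
from \cite{HKR}. That route gives much more, including strict comparison.
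But it passes through ultrapowers and Toeplitz--Pimsner algebras, and stable
rank one must then still be deduced from selflessness
\cite[Theorem 3.1]{Rob}.

Our strategy is to read $(*)$ off a $2\times2$ matrix. We split
$L^2(\frA,\tau)$ in two according to the first letter of a word. For $a$ in
the algebraic free product and an explicit unitary $v$, the operator
$xz^*v^*avy$ is then triangular, and its diagonal entries have norm at most
$\|a\|_2$. This bounds its spectral radius, and no powers need to be
estimated.

Several ingredients are borrowed. The reduction of the theorem to $(*)$ is
that of \cite{DHR}. It relies on a theorem of R\o rdam \cite{Ro}, for which
we include a few lines of proof, condensed from the perturbation argument of
\cite{Ro} (see also \cite{Pe}). Splitting the Hilbert space by first letters
and conjugating by long words is the method of Powers \cite{Po} and Avitzour
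\cite{Av}. Our word $v$ resembles one in \cite[Lemma 3.7]{DHR}. The relation
it satisfies (Lemma \ref{lemma-word}) is close to the orthogonality relations
of \cite{FKOP} and to the relation $T^*aT=\tau(a)$ in \cite{Oz}. The
splitting of a free generator into creation and annihilation parts, as in
\cite{HP} and \cite{Oz}, suggested the triangular form, and so did the
formula of Haagerup and Larsen \cite{HL} for the spectral radius of a product
of free elements. What appears to be new is the use of triangularity to
prove $(*)$ (Lemma \ref{lemma-triangular}).

Section \ref{sec-special} illustrates the idea for $C^*_{\red}(F_2)$, and
is not needed later. Section \ref{sec-prelim} contains R\o rdam's criterion
and our notation for free products. The theorem is proved in Section
\ref{sec-main}.

\section{The case of the free group}
\label{sec-special}

\begin{theorem}[\cite{DHR}]
The invertible elements are dense in $\frA=C^*_{\red}(F_2)$.
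\end{theorem}

\bproof
Let $s,t$ be the free generators, and let $a=\sum_{g\in S}\alpha_g\lambda_g$
with $S\subseteq F_2$ finite. Choose $m$ greater than twice the length of
each element of $S$. Put $v=s^mts^m$, and let $\Omega$ be the set of reduced
words that begin with $v$.

Suppose that $g$ has length less than $m$. Then $gs^m$ reduces to a word of
some length $l<2m$ ending in $s$, so the words in $g\Omega$ begin with
$(gs^m)t$. Such a word can lie in $\Omega$ only if $l=m$ and $gs^m=s^m$.
Hence $g\Omega\cap\Omega=\emptyset$ unless $g=e$. It follows that the sets
$g\Omega$, $g\in S$, are mutually disjoint, and so are the sets
$g^{-1}\Omega$, $g\in S$. Therefore $a$ and $a^*$ both have norm $\|a\|_2$
on $\ell^2(\Omega)$.

Let $\Omega_\pm\subseteq\Omega$ consist of the words that begin with
$vt^{\pm1}$. The unitary $u=\lambda_{vtv^{-1}}$ maps
$\ell^2(\Omega_-)^\perp$ onto $\ell^2(\Omega_+)$, and $a$ maps
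$\ell^2(\Omega_+)$ into $\ell^2(\Omega_-)^\perp$. Thus $ua$ leaves
$\ell^2(\Omega_+)$ invariant, and its norm there is $\|a\|_2$. Since $u^*$
maps $\ell^2(\Omega_+)^\perp$ onto $\ell^2(\Omega_-)$, the adjoint $a^*u^*$
has norm $\|a\|_2$ on $\ell^2(\Omega_+)^\perp$. So $ua$ is triangular with
diagonal entries of norm at most $\|a\|_2$, and its spectral radius is at
most $\|a\|_2$. This gives $(*)$ for $a$, and then for all elements of
$\frA$ by continuity. A contraction in $\frA$ either is unitary or has
$2$-norm less than $1$, so Lemma \ref{lemma-rordam} below applies.
\eproof

\section{Preliminaries}
\label{sec-prelim}

\subsection{Approximation by invertible elements}

\begin{lemma}[R\o rdam {\cite[Theorem 2.6]{Ro}}]
\label{lemma-rordam}
Let $A$ be a unital $C^*$-algebra such that $\dist(b,\GL(A))<1$ whenever
$\|b\|\le1$. Then $\GL(A)$ is dense in $A$.
\end{lemma}

\bproof
Given $a\in A$ and $\e>0$, put $h=(|a|-\e)_+$ and $b=a(h+\e)^{-1}$. By
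functional calculus, $b^*b\le1$ and $b^*bh=h$. Choose $w\in A$ with
$\|w\|<1$ and $b+w$ invertible. Then $1+wb^*$ is invertible, and
\[
(1+wb^*)bh=(b+w)h .
\]
Hence $bh$ is the limit, as $\delta\to0^+$, of the invertible elements
$(1+wb^*)^{-1}(b+w)(h+\delta)$. Finally, $\|a-bh\|=\|\e b\|\le\e$.
\eproof

\subsection{Words in a reduced free product}
\label{subsec-words}

Let $(\frA,\tau)$ be the reduced free product of a family
$(A_i,\tau_i)_{i\in I}$ of unital $C^*$-algebras with faithful normalized
traces. We recall the following from its construction (\cite{Vo},
\cite{VDN}). The state $\tau$ is a faithful trace extending each $\tau_i$.
We regard $\frA$ both as a dense subspace of $H=L^2(\frA,\tau)$, with inner
product $\langle a,b\rangle=\tau(b^*a)$, and as a $C^*$-algebra acting on
$H$ by left multiplication.

A {\em letter} is a non-zero element of trace zero in some $A_i$. Letters
from different algebras are orthogonal. A {\em reduced word} of length
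$n\ge0$ is a product $a_1\cdots a_n$ of letters in which neighbours come
from different algebras, the empty word being $1$. The reduced words span a
norm dense $^*$-subalgebra $\frA_0$ of $\frA$. Reduced words of different
lengths are orthogonal, and for those of equal length
\begin{equation}
\label{eq-inner}
\langle a_1\cdots a_n,\,b_1\cdots b_n\rangle
=\langle a_1,b_1\rangle\cdots\langle a_n,b_n\rangle .
\end{equation}

Let $c$ be a letter and let $w=a_1\cdots a_n$ be reduced, with $n\ge2$.
Either $cw$ is reduced, or $c$ and $a_1$ come from the same algebra and
\[
cw=\big(ca_1-\tau(ca_1)1\big)a_2\cdots a_n+\tau(ca_1)\,a_2\cdots a_n .
\]
In both cases $cw$ is a linear combination of reduced words that end in
$a_n$ and have length $n-1$, $n$ or $n+1$.

\section{The main theorem}
\label{sec-main}

Keep the notation of \ref{subsec-words}. Assume that for two distinct
indices, which we call $1$ and $2$, there are unitaries $x\in A_1$ and
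$y,z\in A_2$ with
\begin{equation}
\label{eq-avitzour}
\tau(x)=\tau(y)=\tau(z)=\tau(z^*y)=0 .
\end{equation}
In particular, $x,y,z$ are orthonormal.

Let $P$ be the projection of $H$ onto the closed span of the reduced words
whose first letter lies in $A_2$. Then $Q=1-P$ projects onto the closed span
of the other reduced words, including $1$. Placing $x$ in front of a word of
the first kind gives a word of the second kind. Placing a letter from $A_2$
in front of a word of the second kind gives one of the first. Thus
\begin{equation}
\label{eq-pingpong}
PxP=0,\qquad QyQ=Qz^*Q=Qz^*yQ=0 .
\end{equation}

\begin{lemma}
\label{lemma-word}
Let $m\ge1$, and put $p=(yx)^m$ and $v=p\,zx\,p$. If $d$ is a linear
combination of reduced words of length at most $m$, then
\[
Pv^*dvP=\tau(d)P .
\]
\end{lemma}

\bproof
Let $\xi,\eta$ be reduced words with first letter in $A_2$, and let $w$ be a
reduced word that ends in $x$ and has length $l\le3m$. We claim that
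\begin{equation}
\label{eq-marker}
\langle w\,zxp\,\xi,\;p\,zxp\,\eta\rangle
=\langle w,p\rangle\langle\xi,\eta\rangle .
\end{equation}
Both words on the left are reduced. If $l=2m$, the claim follows from
(\ref{eq-inner}). If $l\ne2m$, then $\langle w,p\rangle=0$. Moreover, the
first word on the left has $z$ in place $l+1$, whereas the second has $x$ or
$y$ there, because $l+1\le4m+2$ and $l+1\ne2m+1$. So the left-hand side
vanishes too.

The word $p$ has length $2m$ and ends in $x$. Applying the last observation
of \ref{subsec-words} at most $m$ times (the length is at least $m+1\ge2$
before each step), we see that $dp$ is a linear combination of words $w$ as
above. By linearity, (\ref{eq-marker}) holds with $dp$ in place of $w$, that
is,
\[
\langle dv\xi,v\eta\rangle=\tau(p^*dp)\langle\xi,\eta\rangle
=\tau(d)\langle\xi,\eta\rangle .
\]
Since the words $\xi,\eta$ span a dense subspace of $PH$, the lemma follows.
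\eproof

\begin{lemma}
\label{lemma-triangular}
For every $a\in\frA$ we have $\dist(a,\GL(\frA))\le\|a\|_2$.
\end{lemma}

\bproof
Both sides are norm continuous, so we may assume that $a\in\frA_0$. Take $m$
so large that Lemma \ref{lemma-word} applies to $a$, $a^*a$ and $aa^*$. The
element $v$ of that lemma is unitary, so $b=v^*av$ satisfies
\[
PbP=\tau(a)P,\qquad Pb^*bP=Pbb^*P=\|a\|_2^2\,P .
\]
Put $c=xz^*by$. By (\ref{eq-pingpong}) we have $Px=PxQ$, $Qz^*=Qz^*P$ and
$yQ=PyQ$. Therefore
\[
Pc=PxQz^*(Pb)y,\qquad cQ=xz^*(bP)yQ,
\]
so that $\|Pc\|\le\|Pb\|=\|a\|_2$ and $\|cQ\|\le\|bP\|=\|a\|_2$. Moreover,
\[
PcQ=PxQz^*(PbP)yQ=\tau(a)\,Px(Qz^*yQ)=0 .
\]
With respect to $H=PH\oplus QH$ we thus have
\[
c=\begin{pmatrix}PcP&0\\ QcP&QcQ\end{pmatrix},
\qquad \|PcP\|\le\|a\|_2,\qquad\|QcQ\|\le\|a\|_2 .
\]
If $\lambda>\|a\|_2$, then $c-\lambda1$ is triangular with invertible
diagonal entries. Hence it is invertible in $B(H)$, and so in the unital
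sub-$C^*$-algebra $\frA$. This shows that $\dist(c,\GL(\frA))\le\|a\|_2$.
As $c=(xz^*v^*)\,a\,(vy)$ and the outer factors are unitaries in $\frA$, the
same bound holds for $a$.
\eproof

\begin{theorem}[{\cite[Theorem 3.8]{DHR}}]
\label{thm-main}
Let $(\frA,\tau)$ be the reduced free product of an arbitrary family
$(A_i,\tau_i)_{i\in I}$ of unital $C^*$-algebras with faithful normalized
traces. Suppose that there are indices $i_1\ne i_2$ and unitaries
$x\in A_{i_1}$, $y,z\in A_{i_2}$ satisfying {\rm(\ref{eq-avitzour})}. Then
the stable rank of $\frA$ is one.
\end{theorem}

\bproof
Let $b\in\frA$ with $\|b\|\le1$. If $\|b\|_2<1$, then
$\dist(b,\GL(\frA))<1$ by Lemma \ref{lemma-triangular}. Otherwise the
positive elements $1-b^*b$ and $1-bb^*$ have trace zero. They then vanish by
faithfulness, and $b$ is itself invertible. Now apply Lemma
\ref{lemma-rordam}.
\eproof

\begin{corollary}[{\cite[Corollary 3.9]{DHR}}]
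If $G_1$ and $G_2$ are discrete groups with $|G_1|\ge2$ and $|G_2|\ge3$,
then $C^*_{\red}(G_1*G_2)$ has stable rank one.
\end{corollary}

\bproof
This algebra is the reduced free product of $C^*_{\red}(G_1)$ and
$C^*_{\red}(G_2)$ with their canonical traces \cite{Vo}. Take for $x$ a
non-trivial element of $G_1$, and for $y,z$ two distinct non-trivial
elements of $G_2$.
\eproof

\begin{thebibliography}{99}

\bibitem{Av} D.~Avitzour, Free products of $C^*$-algebras, {\em Trans.\
Amer.\ Math.\ Soc.} {\bf 271} (1982), 423--435.

\bibitem{DHR} K.~Dykema, U.~Haagerup and M.~R\o rdam, The stable rank of
some free product $C^*$-algebras, {\em Duke Math.\ J.} {\bf 90} (1997),
95--121; arXiv:funct-an/9608001.

\bibitem{DH} K.~Dykema and P.~de la Harpe, Some groups whose reduced
$C^*$-algebras have stable rank one, {\em J.\ Math.\ Pures Appl.} {\bf 78}
(1999), 591--608.

\bibitem{FKOP} F.~Flores, M.~Klisse, M.~\'O~Cobhthaigh and M.~Pagliero,
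Selfless reduced free products and graph products of $C^*$-algebras,
arXiv:2510.24675.

\bibitem{GO} M.~Gerasimova and D.~Osin, On invertible elements in reduced
$C^*$-algebras of acylindrically hyperbolic groups, {\em J.\ Funct.\ Anal.}
{\bf 279} (2020); arXiv:1910.14524.

\bibitem{Ha} U.~Haagerup, An example of a non nuclear $C^*$-algebra, which
has the metric approximation property, {\em Invent.\ Math.} {\bf 50} (1979),
279--293.

\bibitem{HL} U.~Haagerup and F.~Larsen, Brown's spectral distribution
measure for $R$-diagonal elements in finite von Neumann algebras, {\em J.\
Funct.\ Anal.} {\bf 176} (2000), 331--367.

\bibitem{HP} U.~Haagerup and G.~Pisier, Bounded linear operators between
$C^*$-algebras, {\em Duke Math.\ J.} {\bf 71} (1993), 889--925.

\bibitem{HKR} B.~Hayes, S.~Kunnawalkam Elayavalli and L.~Robert, Selfless
reduced free product $C^*$-algebras, arXiv:2505.13265.

\bibitem{Oz} N.~Ozawa, Proximality and selflessness for group
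$C^*$-algebras, arXiv:2508.07938.

\bibitem{Pe} G.K.~Pedersen, Unitary extensions and polar decompositions in a
$C^*$-algebra, {\em J.\ Operator Theory} {\bf 17} (1987), 357--364.

\bibitem{Po} R.T.~Powers, Simplicity of the $C^*$-algebra associated with
the free group on two generators, {\em Duke Math.\ J.} {\bf 42} (1975),
151--156.

\bibitem{Rf} M.~Rieffel, Dimension and stable rank in the $K$-theory of
$C^*$-algebras, {\em Proc.\ London Math.\ Soc.} (3) {\bf 46} (1983),
301--333.

\bibitem{Rob} L.~Robert, Selfless $C^*$-algebras, arXiv:2309.14188.

\bibitem{Ro} M.~R\o rdam, Advances in the theory of unitary rank and regular
approximation, {\em Ann.\ of Math.} {\bf 128} (1988), 153--172.

\bibitem{Vi} J.~Villadsen, On the stable rank of simple $C^*$-algebras,
{\em J.\ Amer.\ Math.\ Soc.} {\bf 12} (1999), 1091--1102.

\bibitem{Vo} D.~Voiculescu, Symmetries of some reduced free product
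$C^*$-algebras, {\em Operator Algebras and Their Connections with Topology
and Ergodic Theory}, Lecture Notes in Math.\ 1132, Springer-Verlag, 1985,
556--588.

\bibitem{VDN} D.~Voiculescu, K.~Dykema and A.~Nica, {\em Free Random
Variables}, CRM Monograph Series 1, American Mathematical Society, 1992.

\end{thebibliography}
\end{document}
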